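\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Optimal Model-Independent Bounds on the Critical Field of an Imbalanced Unitary Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the chemical potential imbalance $h_c$ at which the unitary Fermi gas first polarizes at zero temperature, using no model for the partially polarized phase. For a harmonically trapped cloud with a balanced center, we prove within the local density approximation that convexity and scale invariance confine the total polarization to a narrow band fixed by $h/\mu$. We find this band exactly and show that it cannot be reduced. The Bertsch parameter $\xi=0.37$, the polaron energy and the measured critical polarization $0.76$ then give $h_c/\mu=1.08\pm0.03$, where the error covers every admissible equation of state. Adding the errors of the inputs in the least favorable way gives $0.98\le h_c/\mu\le1.17$. The values $0.88$, $0.95$ and $1.35$ found in the literature lie outside this range.
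\end{abstract}
\maketitle

\section{Introduction}

Ultracold atoms allow one to test old questions about fermion pairing under clean conditions. One of them is how large a mismatch between two Fermi surfaces a superfluid can withstand. Clogston~\cite{Clogston} and Chandrasekhar~\cite{Chandrasekhar} answered it at weak coupling. At unitarity the answer is a universal number $h_c/\mu$, where $h=(\mu_\uparrow-\mu_\downarrow)/2$ and $\mu=(\mu_\uparrow+\mu_\downarrow)/2$.

This number is still poorly known. Experiments have given $0.95$~\cite{Shin2008} and $0.878$~\cite{ENS2010}. Caldas~\cite{Caldas} obtained $0.88$ by modeling the normal phase as an ideal gas of polarons, and proposed $0.79$ for trapped gases. These values go with a Bertsch parameter $\xi=0.42$, whereas the accepted value is now $\xi=0.37(1)$~\cite{Ku,Zurn,Carlson2011}. With the new $\xi$, the analysis of Ref.~\cite{Shin2008} gives $1.35$~\cite{Frank}. The best theoretical estimate known to us, $1.09(5)$, is an extrapolation to $T=0$ within the Luttinger-Ward approximation~\cite{Frank}, whose systematic error is not controlled. The difficulty is that the pressure of the phase above $h_c$ is unknown. That phase may even have FFLO order~\cite{Frank,Fulde,Larkin}.

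By contrast, experiments largely agree on the polarization $\delta=(N_\uparrow-N_\downarrow)/(N_\uparrow+N_\downarrow)$ at which a trapped cloud loses its balanced core. Reference~\cite{ENS2009} reports $\delta_c=0.76(3)$. Other measurements give $0.75$ and $0.77$, and the earliest gave $0.70(3)$~\cite{Zwierlein}; see Ref.~\cite{Olsen} for a survey.

The work closest to ours is that of Bulgac and Forbes~\cite{BF}. They derived the convexity constraints used below, and noticed on a sample of trial equations of state that $\delta_c$ is sensitive to the transition point while the polarization is insensitive to the functional form. Cohen~\cite{Cohen} and Chevy~\cite{ChevyPRA,ChevyLect} also used convexity to constrain the phase diagram. The relations between $h_c$ and critical polarizations in Refs.~\cite{Lobo,He} need the normal equation of state as an input.

In this work we remove that input. We find the largest and smallest $\delta_c$ over \emph{all} equations of state with a given $h_c/\mu$, and use the result to determine $h_c/\mu$ from experiment. We assume $T=0$ and the local density approximation (LDA), and set $\hbar=1$.

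\section{Equilibrium in Homogeneous Systems}

Let $n=n_\uparrow+n_\downarrow$ and $s=n_\uparrow-n_\downarrow$. The pressure is the maximum of $\mu n+hs-{\cal E}$ over all states, where ${\cal E}$ is the energy density. It is therefore convex, with $n=\partial P/\partial\mu$ and $s=\partial P/\partial h$. At unitarity it is also homogeneous of degree $5/2$. We take $h\ge0$ and write
\begin{equation}
P=\frac{(2m)^{3/2}}{15\pi^2}\,G(\mu,h)^{5/2}.
\end{equation}
The function $G$ has three properties~\cite{BF}.

{\bf i)} $G$ is homogeneous of degree one and convex. Indeed, let $G$ take the values $G_1,G_2>0$ at the points $z_1,z_2$. Then $(z_1+z_2)/(G_1+G_2)$ lies on the segment between two points where $G=1$. Convexity of $P$ gives $G\le1$ there, so $G(z_1+z_2)\le G_1+G_2$. Vanishing $G_i$ is covered by a limit.

{\bf ii)} The balanced superfluid is always an available state, so
\begin{equation}
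G\ge\kappa\mu,\qquad \kappa=2^{2/5}\xi^{-3/5}.
\end{equation}
Equality holds for $h\le h_c$, and this defines $h_c$.

{\bf iii)} The fully polarized (FP) ideal gas is also available, so
\begin{equation}
G\ge\mu+h .
\end{equation}
For $\mu_\uparrow>0$, equality holds when $\eta\equiv\mu_\downarrow/\mu_\uparrow\le\eta_s$. For $\mu_\uparrow\le0$ the system is empty and $G=0$.

We call any $G$ with these properties \emph{admissible}. Nothing is assumed about the number or nature of the partially polarized (PP) phases, or about the order of the transitions.

For numbers we take $\eta_s=-0.616$, the polaron energy in units of the majority Fermi energy~\cite{Combescot,VanHoucke}. This is the usual identification~\cite{ChevyPRA,Frank,Caldas}, valid if dilute polarons neither bind nor phase separate. It will affect only our lower limit on $h_c$.

The model of Ref.~\cite{Caldas} is one admissible choice. Its transition point solves
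\begin{equation}
\label{polaron}
1+(1.22)^{3/2}(\eta+0.61)^{5/2}=\frac{(1+\eta)^{5/2}}{(2\xi)^{3/2}} .
\end{equation}
This gives $h_c/\mu=0.88$ for $\xi=0.42$, but $1.17$ for $\xi=0.37$, with no estimate of the model error.

\section{Equilibrium in Trapped Systems}

We consider a spherical harmonic trap, to which an anisotropic one reduces by rescaling the axes. We measure energies in units of the central value of $\mu_\uparrow$ and set $x=r/R_\uparrow$ and $v=x^2$, where $R_\uparrow$ is the majority radius. In the LDA $h$ is constant and $\mu(x)=\mu_0-v$. A cloud is labeled by $y=h/\mu_0$, so that
\begin{equation}
\mu_0=\frac{1}{1+y},\qquad h=\frac{y}{1+y}.
\end{equation}
Its center is balanced if and only if $y\le h_c/\mu$.

The critical ratio is thus the same for homogeneous and trapped gases. The position-dependent expression for $h/\mu$ in Ref.~\cite{Caldas} reduces to the constant $y$ when the identity $R_\uparrow^2/R_{TF}^2=1+y$ of that paper is inserted. Its apparent dependence on position comes from using $R_\uparrow/R_{TF}=0.95$ instead.

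Since $n=-(2x)^{-1}dP/dx$ and $P(x=1)=0$, integration by parts on $0\le x\le1$ gives
\begin{equation}
\int n x^2dx=\frac12\int P\,dx,\quad
\int n x^4dx=\frac32\int Px^2dx .
\end{equation}
We multiply Euler's relation $\frac52P=(\mu_0-x^2)n+hs$ by $x^2$ and integrate. With $\delta=\int sx^2dx/\int nx^2dx$ this yields $\mu_0+h\delta=8\int Px^2dx/\int P\,dx$, that is,
\begin{equation}
\label{virial}
h(1-\delta)=Q\equiv1-8\,\frac{\int_0^1G^{5/2}x^2\,dx}{\int_0^1G^{5/2}\,dx}.
\end{equation}
This is a form of the virial theorem~\cite{Thomas}. It expresses the polarization through the pressure profile alone.

For a given equation of state, $\delta$ does not decrease with $y$. To see this, note that $\Omega=\int P\,d^3r$ is convex and homogeneous of degree four in $(\mu_0,h)$, with physical units restored. The argument in i) shows that $\Omega^{1/4}=\mu_0\,\phi(y)$ with $\phi$ convex. Hence
\begin{equation}
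\label{mono}
\delta=\frac{\phi'}{\phi-y\phi'},\qquad
d\delta=\frac{\phi\,d\phi'}{(\phi-y\phi')^2}\ge0 .
\end{equation}
In particular, $\delta_c$ is the polarization of the cloud with $y=h_c/\mu$.

\section{Effect of the Partially Polarized Phase}

Consider a cloud with a balanced center and $0<y<\kappa-1$. Write its profile as the FP line plus an excess,
\begin{equation}
G=1-v+D(v),
\end{equation}
and define
\begin{equation}
\epsilon=\frac{\kappa}{1+y}-1,\quad
v_*=\frac{\epsilon}{\kappa-1},\quad
v_s=1-\frac{2h}{1-\eta_s}.
\end{equation}
Here $v_*$ is where the superfluid and FP pressures cross, and $v_s$ is where $\eta=\eta_s$. We have $v_*<v_s$ because $\eta_s<2/\kappa-1$. Properties i)--iii) say that $D$ is convex and that
\begin{equation}
\label{class}
\begin{gathered}
D(0)=\epsilon,\qquad D\ge\epsilon\,(1-v/v_*)_+,\\
D=0\quad\mbox{for }v\ge v_s,
\end{gathered}
\end{equation}
where $(z)_+=\max(z,0)$. Conversely, any such $D$ comes from an admissible $G$. One continues the profile along the superfluid line for $v<0$ and by zero for $v>1$, and extends it by homogeneity.

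Two families of profiles satisfy these conditions:
\begin{align}
D^{\rm I}_b&=\epsilon\,(1-v/b)_+,\\
D^{\rm II}_\theta&=\epsilon\max\{1-v/v_*,\ \theta(1-v/v_s),\ 0\},
\end{align}
with $v_*\le b\le v_s$ and $0\le\theta\le1$. Our main result is that they contain the extremes. \emph{For every admissible equation of state, a cloud with a balanced center obeys}
\begin{equation}
\label{main}
\delta_-(y)\le\delta\le\delta_+(y),
\end{equation}
\emph{where}
\begin{equation}
\label{band}
\begin{aligned}
\delta_-(y)&=1-\frac1h\max_bQ[D^{\rm I}_b],\\
\delta_+(y)&=1-\frac1h\min_\theta Q[D^{\rm II}_\theta].
\end{aligned}
\end{equation}

The proof uses a single-crossing comparison, a classical device in the theory of inequalities~\cite{Karlin}. Let $D$ be the true profile and $Q$ its value in Eq.~(\ref{virial}). The function
\begin{equation}
w(v)=1-Q-8v
\end{equation}
satisfies $\int G^{5/2}w\,dx=0$. It is positive below $v_0=(1-Q)/8$ and negative above it. For any other profile $\tilde D$,
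\begin{equation}
\label{compare}
Q[\tilde D]-Q=\frac{\int(\tilde G^{5/2}-G^{5/2})\,w\,dx}{\int\tilde G^{5/2}\,dx}.
\end{equation}
Thus $Q$ grows if the profile is raised below $v_0$ and lowered above $v_0$. It decreases under the opposite change. We also use that a convex function lies below a chord between the endpoints of the chord, and above its extension outside them.

For the first inequality, suppose $v_0<v_s$. Let $\tilde D$ be the positive part of the line through $(0,\epsilon)$ and $(v_0,D(v_0))$. Then $\tilde D\ge D$ for $v<v_0$ and $\tilde D\le D$ for $v>v_0$. Moreover $\tilde D=D^{\rm I}_b$, where $b\ge v_*$ by Eq.~(\ref{class}) and $b\le v_s$ because $\tilde D(v_s)\le D(v_s)=0$. If $v_0\ge v_s$ we take $b=v_s$, so that $\tilde D\ge D$ below $v_s$ and the profiles agree beyond it. In both cases $Q\le Q[D^{\rm I}_b]$, which gives $\delta\ge\delta_-$.

For the second inequality, again suppose $v_0<v_s$. The line through $(v_0,D(v_0))$ and $(v_s,0)$ is $\theta\epsilon(1-v/v_s)$, with $0\le\theta\le1$ by convexity. For $v<v_0$, all three lines defining $D^{\rm II}_\theta$ lie below $D$. For $v_0<v<v_s$ the chord lies above $D$, and beyond $v_s$ both profiles vanish. If $v_0\ge v_s$ we take $\theta=0$, which lies below $D$ and agrees with it beyond $v_s$. In both cases $Q\ge Q[D^{\rm II}_\theta]$, which gives $\delta\le\delta_+$. This proves Eq.~(\ref{main}).

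The band is optimal, because both families are admissible. It remains optimal for the critical cloud. Mixing any profile with an arbitrarily small amount of $D^{\rm I}_{v_s}$ shrinks the core to a point, so that $h_c/\mu=y$. Such profiles form a convex set on which $Q$ is continuous. Hence every value strictly between $\delta_-(y)$ and $\delta_+(y)$ is the critical polarization of some admissible gas with $h_c/\mu=y$.

To invert the band we need that $\delta_+$ does not decrease with $y$. At $\theta=1$, the derivative $dQ/d\theta$ has the sign of $\int\rho\,G^{5/2}w\,dx$, with $\rho=(v_s-v)_+/G$. Since $\rho$ decreases with $v$, this integral equals $\int[\rho-\rho(v_0)]G^{5/2}w\,dx>0$. The minimum of $Q$ therefore has $\theta<1$, and the extremal cloud has a core of nonzero radius. The same equation of state then keeps a balanced center at slightly larger $y$, where by Eq.~(\ref{mono}) its polarization is no smaller. As $\delta_+$ is continuous, it is nondecreasing.

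We conclude that
\begin{align}
\label{lower}
\delta_c>\delta_+(y)\ &\Longrightarrow\ h_c/\mu>y,\\
\label{upper}
\delta_c<\delta_-(y)\ &\Longrightarrow\ h_c/\mu<y.
\end{align}
The first statement follows from $\delta_c\le\delta_+(h_c/\mu)$ and monotonicity. For the second, if $h_c/\mu\ge y$, the cloud labeled by $y$ has a balanced center, so $\delta_c\ge\delta_-(y)$.

\section{The Critical Field from Experiment}

The extremal profiles are piecewise linear in $v$, so the integrals are elementary. On a piece $G=\alpha-\beta x^2$, set $\sin^2\varphi=\beta x^2/\alpha$. The two primitives are
\begin{align}
\label{J}
J&\equiv\int G^{5/2}dx=\frac{\alpha^3}{\sqrt\beta}\Big[\frac{5\varphi}{16}\\
\nonumber
&\quad+\sin\varphi\cos\varphi\Big(\frac5{16}+\frac5{24}\cos^2\varphi+\frac16\cos^4\varphi\Big)\Big],\\
\label{J2}
&8\int G^{5/2}x^2dx=\frac{\alpha J-xG^{7/2}}{\beta}.
\end{align}

Each optimization in Eq.~(\ref{band}) has a single extremum. For a fixed number $Q_0$, the difference $Q-Q_0$ has the sign of $L=\int G^{5/2}(1-Q_0-8v)\,dx$. In family I, $dL/db$ has the sign of $1-Q_0-8\bar v$, where $\bar v$ is the mean of $v$ with weight $G^{3/2}v\,dx$ on $v<b$. Raising $b$ multiplies this weight by an increasing function and extends it outward, so $\bar v$ grows. Thus $L$ can only rise and then fall, for every $Q_0$, and $Q$ has a single maximum. In family II the weight is $G^{3/2}(v_s-v)\,dx$ on the middle piece. It moves inward as $\theta$ grows, so $Q$ has a single minimum.

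\begin{table}[t]
\caption{The optimal band, Eq.~(\ref{band}), for $\xi=0.37$ ($\kappa=2.3960$) and $\eta_s=-0.616$. The extremal parameters are listed so that each entry can be checked with Eqs.~(\ref{J}) and (\ref{J2}).}
\label{tab:band}
\begin{tabular}{c|c|cc|cc}
$y$ & $\epsilon$ & $b$ & $\delta_-$ & $\theta$ & $\delta_+$\\
\hline
0.88 & 0.2745 & $v_*$ & 0.517 & 0.95 & 0.635\\
0.95 & 0.2287 & 0.18 & 0.600 & 0.91 & 0.685\\
1.00 & 0.1980 & 0.18 & 0.655 & 0.86 & 0.722\\
1.05 & 0.1688 & 0.19 & 0.707 & 0.80 & 0.760\\
1.10 & 0.1410 & 0.19 & 0.756 & 0.71 & 0.799\\
1.15 & 0.1144 & 0.20 & 0.802 & 0.56 & 0.840\\
1.20 & 0.0891 & 0.20 & 0.846 & 0.31 & 0.881\\
1.35 & 0.0196 & 0.22 & 0.966 & 0 & 0.987
\end{tabular}
\end{table}

Table~\ref{tab:band} gives the band. We spell out the two entries that matter most.

For $y=1.05$ and $\theta=0.80$, the pieces have $(\alpha,\beta)=(1.1688,2.3960)$, $(1.1350,1.3688)$ and $(1,1)$. They meet at $v=0.0329$ and $v=0.3661$, and
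\begin{equation}
Q=1-\frac{0.02120+0.37259+0.16409}{0.25325+0.34141+0.04138}=0.1229 .
\end{equation}
With $h=0.5122$ this gives $\delta_+=0.760$.

For $y=1.10$ and $b=0.19$, the pieces are $(1.1410,1.7419)$ and $(1,1)$, and
\begin{equation}
Q=1-\frac{0.19343+0.32672}{0.47804+0.11824}=0.1277 .
\end{equation}
With $h=0.5238$ this gives $\delta_-=0.756$.

The band is narrow because $w$ changes sign at $x\simeq0.33$, near the middle of the PP region $x\lesssim0.6$. Changes in the shape of the pressure there largely cancel in Eq.~(\ref{compare}). As a check, for $\xi=0.42$ and $y=0.96$ the band is $0.75\le\delta\le0.81$. It contains the value $0.77$ that Lobo et al.~\cite{Lobo} found with their Monte Carlo equation of state.

For $\delta_c=0.76$ and $\xi=0.37$, Eqs.~(\ref{lower}) and (\ref{upper}) give
\begin{equation}
\label{result}
1.05\le\frac{h_c}{\mu}\le1.104 .
\end{equation}
The width of this interval is the whole uncertainty due to the PP phase.

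The errors of the inputs enter as follows. The range $0.73\le\delta_c\le0.79$ widens the interval to $1.01\le h_c/\mu\le1.14$. A change of $0.01$ in $\xi$ moves the limits by about $0.03$. At the least favorable corners, $\delta_+(0.98)=0.730$ for $\xi=0.38$, and $\delta_-(1.17)=0.792$ for $\xi=0.36$. Hence
\begin{equation}
\label{worst}
0.98\le\frac{h_c}{\mu}\le1.17 .
\end{equation}
The upper limits do not depend on $\eta_s$, since the optimal $b$ is well below $v_s$. The lower limits depend on it weakly. For $\eta_s=-0.70$ we find $\delta_+(1.03)=0.756$, so the lower limit in Eq.~(\ref{result}) drops by less than $0.02$.

Equation~(\ref{result}) has two further consequences. First, $-0.05\le\eta_c\le-0.02$, so the minority chemical potential is already negative at the transition. The earlier experimental analyses found it positive~\cite{Shin2008,ENS2010}. Second, $h_c$ cannot exceed the quasiparticle gap $\Delta$~\cite{Cohen,BF}, and $\mu=\xi E_F$. Thermodynamic data alone therefore give $\Delta\ge0.38E_F$.

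\section{Conclusions and Outlook}

We have found the exact range of trap polarizations that thermodynamics allows for a given $h/\mu$ at unitarity. It turns the measured critical polarization into a determination of $h_c/\mu$ with a proved, and optimal, bound on the error from the unknown equation of state.

\begin{table}[t]
\caption{Values of $h_c/\mu$, mostly as collected in Refs.~\cite{Frank,Caldas}, and the critical polarization that each would imply for a gas with $\xi=0.37$. Several were originally obtained with a different $\xi$. The measured value is $\delta_c=0.76(3)$.}
\label{tab:compare}
\begin{tabular}{l|c|c}
\textbf{Work} & $h_c/\mu$ & \textbf{Implied} $\delta_c$\\
\hline
Trap formula, $\xi=0.42$ \cite{Caldas} & 0.79 & $<0.64$\\
Renormalization group \cite{Boettcher} & 0.83 & $<0.64$\\
Experiment \cite{ENS2010} & 0.878 & $<0.64$\\
Polaron model, $\xi=0.42$ \cite{Caldas} & 0.88 & 0.52--0.64\\
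Experiment \cite{Shin2008} & 0.95 & 0.60--0.69\\
Monte Carlo \cite{Lobo} & 0.96 & 0.61--0.69\\
\textbf{This work} & 1.05--1.10 & 0.76 (input)\\
Luttinger-Ward \cite{Frank} & 1.09 & 0.75--0.79\\
Expansion in $4-d$ \cite{Son} & 1.15 & 0.80--0.84\\
Eq.~(\ref{polaron}), $\xi=0.37$ & 1.17 & 0.82--0.86\\
Monte Carlo \cite{Reddy} & 1.22 & 0.86--0.90\\
Ref.~\cite{Shin2008} with $\xi=0.37$ \cite{Frank} & 1.35 & 0.97--0.99
\end{tabular}
\end{table}

Table~\ref{tab:compare} compares the available results. No equation of state can reconcile the values $0.88$ or $1.35$ with the measured $\xi$ and $\delta_c$. The values $0.95$ and $0.96$ also lie outside Eq.~(\ref{worst}), though narrowly. The Luttinger-Ward value is confirmed by an independent route. Once the experimental errors are included, our interval is not narrower than the error quoted for that value. The gain is that it does not rest on a many-body approximation.

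The inequalities are exact at $T=0$ in the LDA, but their application to experiment carries systematic effects that we have not corrected for. The clouds of Ref.~\cite{ENS2009} had $T\lesssim0.09T_F$. They were also held at 834~G, slightly on the BCS side of the resonance later located at 832.2~G~\cite{Zurn}. We expect both effects to reduce $\delta_c$, in which case our lower limit is the safer of the two. A colder measurement of $\delta_c$ on resonance, accurate to $0.01$, would bring its contribution to the error of $h_c/\mu$ down to about $0.01$. It would also test whether the polaron model, which requires $\delta_c\ge0.82$, underestimates the pressure just above $h_c$, as it would if an FFLO phase lowered the energy there.

\end{document}
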